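\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
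\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title{Singular Symplectic Flops Need Not Be Derived Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaledin proved that any two symplectic resolutions of a singularity are derived equivalent, \'etale locally on the base. We show that this fails for $\Q$-factorial terminalisations. In every even dimension at least four we construct conical symplectic varieties with arbitrarily many $\Q$-factorial terminalisations, all with the same single singular point, whose derived categories are pairwise inequivalent. In even dimensions at least eight these can be taken to be locally factorial. The obstruction is the action of vector fields on Hochschild homology in high degree.

We apply the same obstruction to projective symplectic fourfolds with terminal quotient singularities, and find birational maps which are not induced by any derived equivalence over the common contraction.
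\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Bondal and Orlov \cite{BO} and Kawamata \cite{KawDK} conjectured that smooth varieties related by a flop have equivalent derived categories. Minimal models are usually singular, so one would like to know how far smoothness can be dropped. In dimension three Bridgeland's theorem \cite{Bri} extends to Gorenstein terminal singularities \cite{Chen,VdB}. In dimension four there is an immediate obstruction: a flop can take a smooth variety to a singular one, as in Matsuki's example. Kawamata repairs that example by passing from the variety to its orbifold \cite{KawFrancia}.

This obstruction does not occur for symplectic varieties, and in the smooth symplectic case much is known. Mukai flops induce derived equivalences \cite{KawDK,NamMukai}, and birational projective hyperk\"ahler manifolds of $K3^{[n]}$ type are derived equivalent \cite{MSYZ}. Building on \cite{BK}, Kaledin constructed tilting bundles on symplectic resolutions and deduced that any two projective symplectic resolutions of a variety are derived equivalent \'etale locally on the base \cite{Kal}.

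Most symplectic singularities have no symplectic resolution, and its place is taken by a $\Q$-factorial terminalisation. Namikawa showed that these behave very much like resolutions. In the conical and in the projective setting, flops between them are realised as degenerations of isomorphisms in locally trivial families, and so they preserve the singularities \cite{NamQ,NamFlops}. It is therefore natural to ask whether two $\Q$-factorial terminalisations of a symplectic singularity are always derived equivalent. As far as we know this question has remained open. We show that the answer is no, already in dimension four.

\subsection{Terminalisations with inequivalent derived categories}

Let $\g$ be one of the Lie algebras $\mathfrak{sp}_{2n}$ ($n\ge2$), $\mathfrak{so}_n$ ($n\ge7$), $\mathfrak{e}_6$, $\mathfrak{e}_7$, and let $Z$ be the closure of its minimal nilpotent orbit. For each $m\ge1$ we construct in Section \ref{Construction} a conical symplectic variety $Y$ with $\Q$-factorial terminalisations $X_0,\dots,X_m$. Each $X_j$ has exactly one singular point, and this point has a Zariski neighbourhood isomorphic to $Z$.

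\begin{introtheorem}[Theorem \ref{Main}]
Suppose that $m\ge5$. Then $D^b(\Coh X_j)$ and $D^b(\Coh X_k)$ are equivalent as $\C$-linear triangulated categories if and only if $X_j\cong X_k$, and this happens if and only if $k=j$ or $k=m-j$. The same holds for the categories of perfect complexes.
\end{introtheorem}

No compatibility with the morphisms to $Y$ is assumed here. Taking $\g=\mathfrak{sp}_{2n}$ and $\g=\mathfrak{so}_n$ gives the following.

\begin{introcorollary}
For every even $d\ge4$ and every $N$ there is a conical symplectic variety of dimension $d$ with $N$ $\Q$-factorial terminalisations, no two of which are derived equivalent. If $d\ge8$ they can be taken to be locally factorial.
\end{introcorollary}

Dimension four is the smallest possible, as a surface has a unique minimal resolution. For $\g=\mathfrak{sp}_{2n}$ the $X_j$ are coarse spaces of hypertoric orbifolds, and these orbifolds are derived equivalent by \cite{HLS}. For the other Lie algebras the singular point has trivial local fundamental group \cite{Bea}, so there is no orbifold to pass to. Localising on the base does not help either, so the direct analogue of Kaledin's theorem is false.

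\begin{introtheorem}[Theorem \ref{Local}]
Let $m\ge1$ and $j\ne k$. There is no affine \'etale neighbourhood $V$ of the origin of $Y$ such that $X_j\times_YV$ and $X_k\times_YV$ are derived equivalent over $V$.
\end{introtheorem}

The reason for both theorems is that, although the $X_j$ have the same singularity, the contracting $\C^*$-action on $Y$ acts on it with weights that depend on $j$. Above the dimension of $X_j$ the Hochschild homology is concentrated at the singular point, and it records these weights. A derived equivalence need not be $\C^*$-equivariant, but it does transport vector fields and their action on Hochschild homology, and this is enough.

\subsection{Applications}

The obstruction is local on the base, so it also applies to projective varieties. Let $M$ be a projective irreducible holomorphic symplectic fourfold with a symplectic involution $\iota$. Let $M\to\overline M\leftarrow M'$ be an $\iota$-equivariant Mukai flop. Blowing up the fixed surfaces and dividing by $\iota$ gives birational projective symplectic fourfolds $X$ and $X'$ of the kind first studied by Fujiki \cite{Fuj}. Their only singularities are points of type $\C^4/\{\pm1\}$.

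\begin{introtheorem}[Theorem \ref{Projective}]
If one of the flopped planes is $\iota$-invariant, then there is no derived equivalence between $X$ and $X'$ over $\overline M/\iota$.
\end{introtheorem}

In contrast with Theorem \ref{Main}, this does not exclude equivalences unrelated to the birational map. We do not know whether birational \emph{projective} symplectic varieties with $\Q$-factorial terminal singularities can have abstractly inequivalent derived categories.

\subsection{Contents}

Section \ref{Preliminaries} fixes conventions and lists the results that we quote. Section \ref{VectorFields} shows that derived equivalences transport vector fields, and Section \ref{Orbits} computes the resulting invariant for minimal nilpotent orbits. The varieties $X_j$ are constructed and distinguished in Section \ref{Terminalisations}. Section \ref{Applications} treats the projective case.

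\section{Preliminaries}\label{Preliminaries}

We collect here what we need on symplectic varieties, derived equivalences and Hochschild homology.

\subsection{Geometric conventions}

Varieties are integral and quasi-projective over $\C$. We write $\cO(X)$ for the ring of regular functions on $X$, and $\Theta(X)$ for the Lie algebra of vector fields, that is, of global derivations of $\cO_X$. A vector field preserves the ideal of an isolated singular point, and if it preserves an ideal then it preserves its radical \cite{Sei}.

A normal variety is \emph{symplectic} if its smooth locus carries a symplectic form which extends to a regular form on a resolution. Such a variety has rational Gorenstein singularities \cite{Bea}. It is terminal if and only if its singular locus has codimension at least four \cite{NamNote}. It is \emph{conical} if it is affine with a $\C^*$-action which contracts it to a point, called the origin, and gives the form positive weight. A \emph{$\Q$-factorial terminalisation} of $Y$ is a projective crepant birational morphism $\pi:X\to Y$ with $X$ $\Q$-factorial and terminal.

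For any projective birational morphism $\pi:X\to Y$ between varieties with rational singularities we have $\mathbf R\pi_*\cO_X=\cO_Y$. We write $X_V=X\times_YV$ for a base change.

\subsection{Derived equivalences}\label{Equivalences}

We regard $\Perf(X)$ as a dg category. A \emph{derived equivalence} is an isomorphism $\Phi:\Perf(X)\to\Perf(X')$ in the homotopy category of $\C$-linear dg categories. It is given by a Fourier--Mukai kernel on $X\times X'$ \cite[Theorem 8.9]{Toen}.

Nothing is lost by working with dg categories. An exact equivalence $D^b(\Coh X)\simeq D^b(\Coh X')$ preserves perfect complexes, since these are the homologically finite objects \cite[Proposition 1.11]{Orl}. The triangulated category of perfect complexes on a quasi-projective scheme has a unique enhancement \cite{LO}. So if either pair of triangulated categories is $\C$-linearly equivalent, then a derived equivalence exists.

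The ring $\cO(X)$ is the endomorphism ring of the kernel $\cO_\Delta$ of the identity functor. Hence $\Phi$ induces an isomorphism of $\C$-algebras $\varphi:\cO(X)\to\cO(X')$, and $\Phi(f\cdot\mathrm{id}_F)=\varphi(f)\cdot\mathrm{id}_{\Phi F}$ for every perfect complex $F$.

\begin{definition}
Let $\pi:X\to B$ and $\pi':X'\to B$ be projective birational morphisms of normal varieties. A derived equivalence $\Phi$ is \emph{over $B$} if $\pi(\Supp F)=\pi'(\Supp\Phi F)$ for all $F\in\Perf(X)$.
\end{definition}

This holds, for instance, when the kernels of $\Phi$ and $\Phi^{-1}$ are supported on the fibre product over $B$.

\begin{lemma}\label{Over}
Let $\Phi$ be a derived equivalence over $B$.
\begin{enumerate}
\item For every open $V\subset B$ it induces a derived equivalence between $X_V$ and $X'_V$ over $V$.
\item If $B$ is affine then $\varphi$ is the identity of $\cO(X)=\cO(B)=\cO(X')$.
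\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equivalence matches the subcategories of complexes supported over $B\setminus V$. By \cite{TT} the idempotent completions of the quotients are $\Perf(X_V)$ and $\Perf(X'_V)$. The condition on supports is inherited, because $F\oplus F[1]$ extends to $X$ for every $F\in\Perf(X_V)$.

(2) The support of $G=\Phi(\cO_X)$ maps onto $B$. For $f\in\cO(B)$ the cone of $f:\cO_X\to\cO_X$ is sent to the cone of $\varphi(f):G\to G$. Comparing supports shows that $f$ and $\varphi(f)$ have the same zeros in $B$. Applying this to $f-c$ for all $c\in\C$ gives $\varphi(f)=f$.
\end{proof}

\subsection{Hochschild homology}

Hochschild homology over a commutative base ring is a Morita invariant functor on flat dg categories, and we write $\HH_*(X)=\HH_*(\Perf(X)/\C)$. A derivation $\xi$ of a commutative algebra $S$ acts on $\HH_*(S)$ by the Lie derivative
\[
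L_\xi(s_0\otimes\dots\otimes s_i)=\sum_l s_0\otimes\dots\otimes\xi(s_l)\otimes\dots\otimes s_i,
\]
and $\xi\mapsto L_\xi$ is a homomorphism of Lie algebras. We use the following facts.

\begin{enumerate}
\item[(H1)] There is a spectral sequence $\mathrm H^a(X,\mathcal{HH}_b)\Rightarrow\HH_{b-a}(X)$, where $\mathcal{HH}_b$ is the coherent sheaf with sections $\HH_b(S)$ on an affine open $\Spec S$ \cite{KelSchemes,WG}. On the smooth locus $\mathcal{HH}_b=\Omega^b$.
\item[(H2)] If $S\to S'$ is \'etale then $\HH_*(S')=S'\otimes_S\HH_*(S)$ \cite{WG}. The same holds for localisations.
\item[(H3)] We have $L_\xi=\mathsf B\,i_\xi+i_\xi\mathsf B$, where $\mathsf B$ is Connes' operator and $i_\xi:\HH_*(S)\to\HH_{*-1}(S)$ is the contraction. Moreover $i_{f\xi}=f\,i_\xi$ for $f\in S$ \cite[Section 4.1]{Lod}.
\item[(H4)] If $S$ is finitely generated and not smooth, then $\HH_i(S)\ne0$ for infinitely many $i$ \cite{AV}.
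\end{enumerate}

\begin{lemma}\label{HighDegree}
Suppose that $X$ has finitely many singular points and $i>\dim X$. Then $\HH_i(X)$ is finite dimensional, and restriction gives an isomorphism
\[
\HH_i(X)\cong\bigoplus_{p\in\operatorname{Sing}X}\HH_i(\cO_{X,p}).
\]
\end{lemma}

\begin{proof}
For $b>\dim X$ the sheaf $\mathcal{HH}_b$ is supported at the singular points, so it has finite length and no higher cohomology. In (H1) the only term of total degree $i$ is then $\mathrm H^0(X,\mathcal{HH}_i)$, and the targets of all differentials leaving it vanish.
\end{proof}

\section{Vector fields and derived equivalences}\label{VectorFields}

In this section we define the invariant. We treat a vector field as a first order deformation of the identity functor. This point of view is Keller's \cite{KelPicard}, and for algebras the result below is part of the derived invariance of the Tamarkin--Tsygan calculus \cite{AK}.

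Let $\C[\eps]$ be the dual numbers and $X[\eps]=X\times\Spec\C[\eps]$. A vector field $D\in\Theta(X)$ defines an automorphism $g_D$ of $X[\eps]$, acting on functions by $1+\eps D$. As $\Perf(X[\eps])$ is Morita equivalent to $\Perf(X)\otimes\C[\eps]$, its Hochschild homology over $\C[\eps]$ is $\HH_*(X)\otimes\C[\eps]$. We define an operator $L_D$ on $\HH_*(X)$ by writing the action of $g_D^*$ as $1+\eps L_D$.

By functoriality $L_D$ commutes with restriction to open subsets, and for affine $X$ it is the Lie derivative. In particular the isomorphism of Lemma \ref{HighDegree} respects $L_D$.

\begin{definition}
If $X$ has finitely many singular points and $i>\dim X$, we put
\[
\tau_i(D)=\tr\left(L_D^2\mid\HH_i(X)\right).
\]
\end{definition}

\begin{proposition}\label{Transport}
Let $\Phi:\Perf(X)\to\Perf(X')$ be a derived equivalence, and suppose that $\mathrm H^1(X',\cO_{X'})=0$. For every $D\in\Theta(X)$ there is $D'\in\Theta(X')$ such that
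\[
\varphi\circ D=D'\circ\varphi\ \text{ on }\cO(X),\qquad\Phi_*\circ L_D=L_{D'}\circ\Phi_*\ \text{ on }\HH_*(X).
\]
In particular $\tau_i(D)=\tau_i(D')$ whenever both are defined.
\end{proposition}

\begin{proof}
Pulling back the kernels of $\Phi$ and $\Phi^{-1}$ gives a $\C[\eps]$-linear equivalence $\Phi[\eps]$ from $\Perf(X[\eps])$ to $\Perf(X'[\eps])$. Let $\mathcal K$ be the kernel, on $(X'\times X')[\eps]$, of the autoequivalence $\Phi[\eps]\circ g_D^*\circ\Phi[\eps]^{-1}$. Then $\mathcal K\otimes^{\mathbf L}_{\C[\eps]}\C\cong\cO_\Delta$. So $\mathcal K$ is a coherent sheaf, flat over $\C[\eps]$, and is a first order deformation of $\cO_\Delta$.

Such deformations are classified by $\Ext^1(\cO_\Delta,\cO_\Delta)$ \cite[Theorem 2.7]{Har}. The local to global spectral sequence gives an exact sequence
\[
\mathrm H^1(X',\cO_{X'})\to\Ext^1_{X'\times X'}(\cO_\Delta,\cO_\Delta)\to\operatorname{Hom}(\Omega^1_{X'},\cO_{X'})=\Theta(X').
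\]
The second map is injective by hypothesis. It sends the kernel of $g_{D'}^*$, which is the structure sheaf of a graph, to $D'$ up to a universal sign. Hence $\mathcal K$ is the kernel of $g_{D'}^*$ for some $D'\in\Theta(X')$, and
\[
\Phi[\eps]\circ g_D^*\cong g_{D'}^*\circ\Phi[\eps].
\]
Now let both sides act on the endomorphisms of the identity functor and on Hochschild homology over $\C[\eps]$, and compare coefficients of $\eps$.
\end{proof}

\section{Minimal nilpotent orbits}\label{Orbits}

We now calculate $\tau_i$ at the singularities that will appear in our examples.

\subsection{Two gradings}

Let $\g$ be one of the simple Lie algebras in the table below. Each has a cominuscule parabolic subalgebra, so there is a semisimple element $\mu\in\g$ whose adjoint eigenspaces give a decomposition $\g=\g_{-1}\oplus\g_0\oplus\g_1$. We choose $\mu$ so that $\g_1$ has the dimension shown. Let $Z=\Spec A\subset\g^*$ be the closure of the minimal nilpotent orbit, and let $d=\dim Z$; see \cite{CM}.
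\[
\begin{array}{c|ccc}
\g&d&\dim\g_1&\Cl(Z)\\\hline
\mathfrak{sp}_{2n},\ n\ge2&2n&n(n+1)/2&\Z/2\\
\mathfrak{so}_n,\ n\ge7&2n-6&n-2&0\\
\mathfrak e_6&22&16&0\\
\mathfrak e_7&34&27&0
\end{array}
\]
The variety $Z$ is symplectic, and its vertex $o$ is its only singular point \cite{Bea}. It is the cone over a flag variety of Picard rank one, polarised by the highest root. The highest root is twice a fundamental weight for $\mathfrak{sp}_{2n}$ and is a fundamental weight in the other cases, and this gives the last column. For $\g=\mathfrak{sp}_{2n}$ we have $Z=\C^{2n}/\{\pm1\}$.

We grade $A$ by placing the generating space $\g$ of linear functions in degree $2$, and write $\se$ for the corresponding Euler derivation. In particular $\mu$ is a function on $Z$. Its Hamiltonian derivation $\sh=\{\mu,-\}$ defines a second grading $A=\bigoplus_{w\in\Z}A_{(w)}$, in which $\g_w$ has \emph{weight} $w$.

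\subsection{Weights on Hochschild homology}

\begin{proposition}\label{Quadratic}
There are an integer $i\ge d+2$ and real numbers $a$ and $b$, with $b>0$, such that
\[
\tr\left(L_{\se+s\sh}^2\mid\HH_i(A)\right)=a+bs^2\quad\text{for all }s\in\C.
\]
\end{proposition}

\begin{proof}
For $i>d$ the space $\HH_i(A)$ is a finite dimensional graded representation of $\g$. As $\g=[\g,\g]$, the operator $L_\sh$ has trace zero on each graded piece. So $\tr(L_\se L_\sh)=0$, and the formula holds with $b=\tr(L_\sh^2)$. Since $L_\sh$ is diagonalisable with integer eigenvalues, it remains to find $i\ge d+2$ for which it is nonzero.

The derivation $\se-2\sh$ acts on $\g_1,\g_0,\g_{-1}$ by $0,2,4$, so it defines a non-negative grading on $A$. The part of degree zero is the subalgebra $F$ generated by $\g_1$. Thus $F\cong A/(\g_0+\g_{-1})A$ is a retract of $A$, and $\HH_i(F)$ is a direct summand of $\HH_i(A)$, compatibly with $L_\sh$.

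Suppose that $F$ is smooth. Being positively graded, it is then the polynomial ring on $\g_1$. Identifying $\g^*$ with $\g$ by the Killing form, this says that $Z$ contains the nilradical $\g_{-1}$. Hence $Z$ contains the corresponding Richardson orbit, which has dimension $2\dim\g_1$. But the table shows that $2\dim\g_1>d$, so $F$ is not smooth.

By (H4) we can choose $i\ge d+2$ with $\HH_i(F)\ne0$. This space lies in positive degree, and $\sh=\se/2$ on $F$. So $L_\sh$ is nonzero on it.
\end{proof}

For each $\g$ we fix such $i$, $a$ and $b$ for the rest of the paper. The next lemma shows that only the linear part of a vector field matters.

\begin{lemma}\label{LinearPart}
Let $U\to Z$ be an \'etale morphism sending a point $p$ to $o$, and let $D$ be a derivation of $\cO_{U,p}$. Write $\gr D$ for the induced derivation, of degree zero, of $\gr\cO_{U,p}=A$. Then $L_D$ on $\HH_i(\cO_{U,p})$ and $L_{\gr D}$ on $\HH_i(A)$ have the same characteristic polynomial.
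\end{lemma}

\begin{proof}
By (H2) the map $\HH_i(A)\to\HH_i(\cO_{U,p})$ is an isomorphism. Since $i-1>d$, we can choose $N\ge1$ such that $\m_p^N$ annihilates both $\HH_i(\cO_{U,p})$ and $\HH_{i-1}(\cO_{U,p})$. As $\Der(\cO_{U,p})=\cO_{U,p}\otimes_A\Der(A)$, we can write $D=D_1+D_2$ with $D_1\in\Der(A)$ and $D_2\in\m_p^N\Der(\cO_{U,p})$.

By (H3), $L_{D_2}$ vanishes on $\HH_i(\cO_{U,p})$. Every derivation preserves $\m_p$, so $\gr D_2=0$ and $D_1$ is the sum of $\gr D$ and derivations of positive degree. The latter raise the degree on $\HH_i(A)$, and so they do not affect the characteristic polynomial.
\end{proof}

\section{Terminalisations and their derived categories}\label{Terminalisations}

In this section we construct the varieties $X_j$ and prove the main theorems.

\subsection{The construction}\label{Construction}

The construction is an algebraic form of the modification of Dancer and Swann \cite{DS}, applied $m$ times to $Z$. For $\g=\mathfrak{sp}_{2n}$ it produces hypertoric varieties \cite{BD}.

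Fix $m\ge1$, give $\C^{2m}$ coordinates $x_l,y_l$ with $\{y_l,x_l\}=1$, and put
\[
W=\{x_1y_1=\dots=x_my_m=\mu\}\subset Z\times\C^{2m}.
\]
Let $T=(\C^*)^m$ have standard characters $\chi_1,\dots,\chi_m$, and set $\chi_0=-\chi_1-\dots-\chi_m$. Any $m$ of $\chi_0,\dots,\chi_m$ form a basis of the character lattice. Let $T$ act on $x_l$, $y_l$ and $A_{(w)}$ through the characters $\chi_l$, $-\chi_l$ and $w\chi_0$. This action has moment map $(x_ly_l-\mu)_l$, and $W$ is its zero fibre.

The ring $\cO(W)$ is a free $A$-module on the monomials which are not divisible by any $x_ly_l$. So it embeds in the domain $\cO(W)[\mu^{-1}]=A[\mu^{-1}][x_1^{\pm1},\dots,x_m^{\pm1}]$, and $W$ is integral. We define $Y=\Spec R$, where
\[
R=\cO(W)^T=\bigoplus_{w\ge0}A_{(w)}(x_1\cdots x_m)^w\ \oplus\ \bigoplus_{w>0}A_{(-w)}(y_1\cdots y_m)^w.
\]
For $0\le j\le m$ choose integers
\[
\theta_1<\dots<\theta_j<\theta_0<\theta_{j+1}<\dots<\theta_m,
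\]
and let $X_j$ be the GIT quotient of $W$ by $T$ for the character $\theta=\sum_{l=0}^m\theta_l\chi_l$. It has a projective morphism $\pi_j:X_j\to Y$.

We extend both gradings of $A$ to $\cO(W)$ by giving $x_l$ and $y_l$ degree $1$ and weight $0$. This defines commuting $\C^*$-actions on $Y$ and on every $X_j$. We denote the corresponding vector fields by $\sE$ and $\sh$.

\begin{proposition}\label{Geometry}
The variety $Y$ is conical symplectic of dimension $d$, and each $\pi_j$ is a $\Q$-factorial terminalisation. There is an open embedding $Z\subset X_j$ with the following properties.
\begin{enumerate}
\item The vertex $o$ is the only singular point of $X_j$. In particular $X_j$ is locally factorial if $\Cl(Z)=0$.
\item Restriction to $Z$ identifies $R$ with the subalgebra
\[
\bigoplus_{w\ge0}\mu^{jw}A_{(w)}\ \oplus\ \bigoplus_{w>0}\mu^{(m-j)w}A_{(-w)}\ \subset\ A,
\]
and $\pi_j(o)$ is the origin of $Y$.
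\item The vector fields $\sh$ and $\sE$ restrict to $\sh$ and $\se+(m-2j)\sh$ on $Z$.
\end{enumerate}
Moreover $X_j\cong X_{m-j}$ as abstract varieties.
\end{proposition}

\begin{proof}
For a point of $W$ we write $x_0\ne0$ if some function in $\g_1$ is nonzero there, and $y_0\ne0$ if some function in $\g_{-1}$ is. A point is semistable if and only if $\theta$ lies in the cone spanned by the characters of its nonzero coordinates. The ways of writing $\theta$ in terms of $\chi_0,\dots,\chi_m$ are $\sum_l(\theta_l-c)\chi_l$ for $c\in\mathbb R$, and it is enough to take $c$ to be one of the $\theta_l$. So the semistable locus is the union, over $0\le r\le m$, of the open sets
\[
W_r=\{\,x_l\ne0\text{ whenever }\theta_l>\theta_r,\quad y_l\ne0\text{ whenever }\theta_l<\theta_r\,\}.
\]
At a point of $W_r$ the characters of the nonzero coordinates contain a basis of the lattice. Hence the semistable locus is a $T$-torsor over $X_j$.

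On $W_0$ we use $T$ to set $y_1=\dots=y_j=x_{j+1}=\dots=x_m=1$. The other $m$ coordinates are then equal to $\mu$, so $W_0/T\cong Z$, and (2) follows. Under this isomorphism $f\in A_{(w)}$ corresponds to the invariant function
\[
f\cdot\left(\frac{x_{j+1}\cdots x_m}{y_1\cdots y_j}\right)^w,
\]
and this gives (3).

A semistable point whose component in $Z$ is $o$ must lie in $W_0$. So $X_j\setminus\{o\}$ is the Hamiltonian reduction of a smooth symplectic variety by a free action, and is therefore smooth and symplectic. The reduced form restricts to the given form on $Z\setminus\{o\}$, because each $dx_l\wedge dy_l$ vanishes on the slice chosen above. This proves (1). It also shows that $X_j$ is symplectic, $\Q$-factorial and terminal, since $Z$ is.

By (2) we have $R[\mu^{-1}]=A[\mu^{-1}]$, so $\pi_j$ is birational. Let $\sigma$ be the automorphism of $A[\mu^{-1}]$ which multiplies elements of weight $w$ by $\mu^{-mw}$. For $j=0$ the subalgebra in (2) is $A\cap\sigma(A)$, so $R$ is normal. The symplectic form on $X_j$ therefore descends to the smooth locus of $Y$, and it extends to a resolution of $X_j$. Thus $Y$ is symplectic and $\pi_j$ is crepant. The ring $R$ is positively graded and the form has degree $2$, so $Y$ is conical.

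Finally, a Chevalley involution $\kappa$ of $\g$ with $\kappa(\mu)=-\mu$ preserves $Z$. The automorphism $(z,x,y)\mapsto(\kappa z,y,-x)$ of $W$ inverts the action of $T$, and so identifies the quotients for $\theta$ and $-\theta$. After permuting the indices $1,\dots,m$ the latter quotient is $X_{m-j}$.
\end{proof}

\subsection{Equivalences over the base}

\begin{theorem}\label{Local}
Let $V$ be an affine variety with an \'etale morphism to $Y$ whose image contains the origin. If $j\ne k$, then there is no derived equivalence between $(X_j)_V$ and $(X_k)_V$ over $V$.
\end{theorem}

\begin{proof}
Suppose that there is one. The vector field $\sE+(2j-m)\sh$ lifts to vector fields $D_j$ on $(X_j)_V$ and $D_k$ on $(X_k)_V$, and these act in the same way on $\cO(V)$. Apply Proposition \ref{Transport} to $D_j$. By Lemma \ref{Over}(2) the resulting vector field $D'$ agrees with $D_k$ on $\cO(V)$. As $(X_k)_V\to V$ is birational, $D'=D_k$, and so $\tau_i(D_j)=\tau_i(D_k)$.

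Let $r\ge1$ be the number of points of $V$ over the origin. Each of the two varieties has $r$ singular points. By Lemmas \ref{HighDegree} and \ref{LinearPart} and Propositions \ref{Quadratic} and \ref{Geometry}(3),
\[
\tau_i(D_j)=ra,\qquad\tau_i(D_k)=r\left(a+4b(j-k)^2\right).
\]
These are different because $b>0$.
\end{proof}

\begin{example}
For $\g=\mathfrak{sp}_4$ and $m=1$, the varieties $X_0$ and $X_1$ are coarse spaces of the cotangent bundle of the stack $\PP(1,1,2)$, and $X_0\dashrightarrow X_1$ is the weighted Mukai flop. So even this flop is not induced by a derived equivalence over its base.
\end{example}

\subsection{Arbitrary equivalences}

An arbitrary equivalence carries $\sE$ to a vector field which is conjugate to $\sE$ under some automorphism of $R$. We show that this does not change $\tau_i$. In the next two lemmas we assume that $m\ge5$, fix $k$, and regard $R$ as a subalgebra of $A$ using the embedding $Z\subset X_k$. Degrees are taken with respect to $\sE$.

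The algebra $R_{(0)}=A_{(0)}$ is generated by $\g_0$ and $\g_1\g_{-1}$, which lie in degrees $2$ and $4$. For $w\ne0$ the space $R_{(w)}$ lies in degrees at least $m+2$. The parts of $R_{(1)}$ and $R_{(-1)}$ of degree $m+2$ are
\[
P_+=\mu^k\g_1\quad\text{and}\quad P_-=\mu^{m-k}\g_{-1},
\]
and they generate $R$ over $R_{(0)}$. If $\m\subset R$ is the ideal of the origin, it follows that
\begin{equation}\label{Cotangent}
\m/\m^2=\g_0\oplus Q\oplus P_+\oplus P_-,
\end{equation}
where $Q$ is a quotient of $\g_1\g_{-1}$, possibly zero. The summands have degrees $2$, $4$, $m+2$ and $m+2$.

\begin{lemma}\label{NonNegative}
The graded Lie algebra $\Theta(X_k)$ has no nonzero elements of negative degree. Its elements of degree zero commute with $\sh$, and they preserve each of the subspaces $\g_{-1},\g_0,\g_1$ of $A$.
\end{lemma}

\begin{proof}
Let $\xi\in\Theta(X_k)$ be nonzero and homogeneous, of degree $n\le0$ and weight $w$.

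Suppose that $w\ne0$. Then $\xi$ maps the generators of $R_{(0)}$ to elements of $R_{(w)}$ of degree at most $4$, so it kills them. The fraction field of $A$ is generated over that of $A_{(0)}$ by any nonzero element of $\g_1$. Hence $\xi=f\sh$ for a rational function $f$ of degree $n$ and weight $w$. On the smooth locus of $X_k$ the zeros of $\sh$ are the fixed points of a nontrivial symplectic $\C^*$-action, so they have codimension at least two. Thus $f$ is regular in codimension one, and $f\in\cO(X_k)=R$. But $R_{(w)}$ vanishes in degree $n$, a contradiction.

So $w=0$. By Proposition \ref{Geometry}(3), $\xi$ restricts to a derivation of $A$ which also has degree $n$ with respect to $\se$. This derivation preserves the ideal of $o$ and is nonzero on the generators $\g$, so $n=0$. It then preserves $\g$ and its weight decomposition.
\end{proof}

\begin{lemma}\label{Conjugate}
Let $D\in\Theta(X_k)$, and suppose that $D\circ\varphi=\varphi\circ\sE$ on $R$ for some algebra automorphism $\varphi$ of $R$. Then $\tau_i(D)=a+b(m-2k)^2$.
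\end{lemma}

\begin{proof}
The vector field $D$ preserves the ideal of $o$, and hence it preserves $\m$. The only maximal ideal preserved by $\sE$ is $\m$, so $\varphi(\m)=\m$. Therefore $D$ and $\sE$ have the same characteristic polynomial on $\m/\m^2$.

By Lemma \ref{NonNegative}, $D$ is the sum of a vector field $\delta$ of degree zero and vector fields of positive degree. So $D$ and $\delta$ have the same characteristic polynomials on the graded spaces $\m/\m^2$ and $\HH_i(X_k)=\HH_i(A)$. In particular the eigenvalues of $\delta$ on $\m/\m^2$ lie in $\{2,4,m+2\}$, and its eigenvalues on $\m$ are integers which are at least $2$.

We claim that $\mu$ is an eigenvector of $\delta$. Suppose that $k\ge1$. As $\delta$ preserves both $\g_1$ and $P_+=\mu^k\g_1$, multiplication by the rational function $\delta(\mu)/\mu$ preserves the finite dimensional space $\g_1$. So this function is a constant $c$. If $k=0$ the same argument applies to $\g_{-1}$ and $P_-$. Since $\mu\in\g_0$, we have $c\in\{2,4,m+2\}$.

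Let $u\in P_+$ and $v\in P_-$ be eigenvectors of $\delta$, with eigenvalues $\alpha$ and $\beta$. Then $uv/\mu^m$ is a nonzero element of $\g_1\g_{-1}\subset\m$, and it is an eigenvector with eigenvalue $\alpha+\beta-mc$. Hence
\[
2m+4\ \ge\ \alpha+\beta\ \ge\ mc+2.
\]
This forces $c=2$, and then $\alpha,\beta\ge m>4$. So $\alpha=\beta=m+2$.

It follows that the only eigenvalue of $\delta$ on $\g_{\pm1}$ is $2\pm(m-2k)$, and so its only possible eigenvalue on $Q$ is $4$. Counting multiplicities in \eqref{Cotangent}, its only eigenvalue on $\g_0$ is $2$. Thus $\delta-\sE$ is nilpotent on $\g$. It is therefore locally nilpotent on $A$, and acts nilpotently on $\HH_i(A)$. It also commutes with $\sE$, and so $\tau_i(D)=\tau_i(\delta)=\tau_i(\sE)$. By Propositions \ref{Quadratic} and \ref{Geometry}(3) this equals $a+b(m-2k)^2$.
\end{proof}

\begin{theorem}\label{Main}
Let $m\ge5$ and $0\le j,k\le m$. The following are equivalent.
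\begin{enumerate}
\item There is a $\C$-linear exact equivalence $D^b(\Coh X_j)\simeq D^b(\Coh X_k)$.
\item There is a $\C$-linear exact equivalence between the triangulated categories of perfect complexes on $X_j$ and $X_k$.
\item $k=j$ or $k=m-j$.
\item $X_j\cong X_k$.
\end{enumerate}
In particular $Y$ has $\lfloor m/2\rfloor+1$ $\Q$-factorial terminalisations, no two of which are derived equivalent.
\end{theorem}

\begin{proof}
Proposition \ref{Geometry} shows that (3) implies (4), and clearly (4) implies (1). By Section \ref{Equivalences}, (1) implies (2), and (2) implies that there is a derived equivalence $\Perf(X_j)\to\Perf(X_k)$. Apply Proposition \ref{Transport} to this equivalence and to $\sE\in\Theta(X_j)$. We obtain $D\in\Theta(X_k)$ which satisfies the hypothesis of Lemma \ref{Conjugate}, and
\[
a+b(m-2j)^2=\tau_i(\sE)=\tau_i(D)=a+b(m-2k)^2.
\]
Since $b>0$, this gives (3).
\end{proof}

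\section{Application: projective symplectic fourfolds}\label{Applications}

The projective varieties of this section have no vector fields to offer globally, but there are enough of them over an affine neighbourhood of a point of the base. We use Section \ref{Orbits} with $\g=\mathfrak{sp}_4$, so that $Z=\C^4/\{\pm1\}$. On the linear functions of $\C^4$, the derivation $\se$ acts by $1$ and $\sh$ has eigenvalues $\frac12,\frac12,-\frac12,-\frac12$.

\subsection{Quotients of Mukai flops}

Let $M$ be a projective irreducible holomorphic symplectic fourfold with a nontrivial symplectic involution $\iota$. Let $M\to\overline M$ be an $\iota$-equivariant small contraction to a normal projective variety. By \cite[Theorem 1.1]{WW}, analytically locally at each singular point of $\overline M$ this is the contraction of the zero section of $T^*\PP^2$. Let $M'\to\overline M$ be the Mukai flop in all the contracted planes. It is projective, since a relatively anti-ample divisor on $M$ becomes relatively ample on $M'$, and $\iota$ acts on it.

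The fixed locus of $\iota$ in $M$ is a disjoint union of points and smooth symplectic surfaces. Let $X$ be the quotient by $\iota$ of the blow-up of $M$ along these surfaces, and define $X'$ from $M'$ in the same way. Then $X$ and $X'$ are projective symplectic varieties. Their singular points are the images of the isolated fixed points, and each is \'etale locally isomorphic to $Z$. Both are $\Q$-factorial terminalisations of $B=\overline M/\iota$.

\begin{theorem}\label{Projective}
Suppose that one of the contracted planes $P\subset M$ is $\iota$-invariant. Then there is no derived equivalence between $X$ and $X'$ over $B$.
\end{theorem}

\begin{proof}
As $P$ is Lagrangian, it is not fixed pointwise. So the fixed locus of $\iota$ in $P$ consists of a line and a point $q$. The involution acts by $-1$ on $T_qP$ and on the normal space $T_q^*P$, so $q$ is the only point of $P$ which is an isolated fixed point in $M$. In the same way the dual plane $P'\subset M'$ contains exactly one isolated fixed point $q'$.

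Let $z\in\overline M$ be the image of $P$. Choose an $\iota$-invariant affine neighbourhood $U$ of $z$ such that $U\setminus\{z\}$ is smooth and has no isolated fixed points, and put $V=U/\iota$. Then $X_V$ and $X'_V$ each have exactly one singular point, the image of $q$ and of $q'$ respectively.

We now construct a vector field on $U$. The contractions are small, so $\Theta(M_U)=\Theta(U)=\Theta(M'_U)$. Every such vector field preserves $\m_z$, and hence the ideals $I$ and $I'$ of $P$ and $P'$. It therefore acts on
\begin{equation}\label{Sheaves}
\cO_P,\quad I/I^2,\quad\cO_{P'},\quad I'/I'^2,
\end{equation}
and the vector fields in $\m_z\Theta(U)$ act by zero on all four sheaves.

The local model identifies neighbourhoods of $P$ and $P'$ with neighbourhoods of the zero sections in $T^*P$ and $T^*P'$. In particular it identifies $I/I^2$ with $T_P$ and $I'/I'^2$ with $T_{P'}$. Let $\eta\in\mathfrak{pgl}_3$ be the vector field on $P$ which vanishes at $q$ and along the fixed line, scaled so that it acts by $1$ on $T_q^*P$. The induced vector field on the dual plane acts by $-1$ on $T^*_{q'}P'$.

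Let $D_1$ be the sum of the natural lift of $\eta$ to $T^*P$ and the dilation which acts by $2$ on fibrewise linear functions. The flop commutes with $\mathrm{PGL}_3$ and with dilations, so $D_1$ has the same description on $T^*P'$. The action of $D_1$ on the sheaves \eqref{Sheaves} commutes with $\iota$. Indeed $\eta$ is $\iota$-invariant, and as the tangent bundle of a plane is simple, $\iota$ acts on each conormal bundle by a scalar multiple of its natural action on the tangent bundle.

The analytic germ $D_1$ is congruent to some $D_2\in\Theta(U)$, modulo $\m_z$ times the module of germs of vector fields at $z$. Put $D=\frac12(D_2+\iota^*D_2)$. Then $D$ is $\iota$-invariant and acts on the sheaves \eqref{Sheaves} as $D_1$ does. Its eigenvalues are therefore
\[
(1,1,1,1)\ \text{ on }T_q^*M,\qquad(-1,-1,3,3)\ \text{ on }T_{q'}^*M'.
\]
These are the eigenvalues of $\se$ and of $\se+4\sh$ on the linear functions of $\C^4$.

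Being invariant, $D$ preserves the ideals of the fixed surfaces. So it induces vector fields $D_X$ on $X_V$ and $D_{X'}$ on $X'_V$, and these agree on $\cO(V)$. Anti-invariant local coordinates at $q$ and $q'$ give \'etale maps to $Z$ near the two singular points. The space $\HH_i(A)$ is an algebraic representation of $\mathrm{GL}_4$, so the eigenvalues of a linear vector field on it depend only on its eigenvalues on linear functions. Hence Lemmas \ref{HighDegree} and \ref{LinearPart} and Proposition \ref{Quadratic} give
\[
\tau_i(D_X)=a,\qquad\tau_i(D_{X'})=a+16b.
\]

Suppose now that there is a derived equivalence over $B$. By Lemma \ref{Over} it induces a derived equivalence between $X_V$ and $X'_V$ for which $\varphi$ is the identity of $\cO(V)$. Since $V$ and $X'_V$ have rational singularities, Proposition \ref{Transport} applies. The vector field that it associates to $D_X$ agrees with $D_{X'}$ on $\cO(V)$, and so is equal to $D_{X'}$. Thus $a=a+16b$, which contradicts $b>0$.
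\end{proof}

\subsection{Example: Hilbert squares of K3 surfaces}

Let $S\subset\PP^N$ be a smooth K3 surface with a symplectic involution induced by a linear map, and suppose that $S$ contains an invariant line $\ell$. For instance, take the Fermat quartic $x_0^4+x_1^4+x_2^4+x_3^4=0$, the involution $\operatorname{diag}(1,1,-1,-1)$, and the line $x_0-\zeta x_1=x_2-\zeta x_3=0$, where $\zeta^4=-1$.

Let $M=S^{[2]}$ with the induced involution. Sending a subscheme to the line that it spans defines an equivariant morphism from $M$ to the Grassmannian of lines. Its fibres are finite, except over the finitely many lines contained in $S$, where they are planes. The Stein factorisation is therefore an equivariant small contraction $M\to\overline M$, and it contracts the invariant plane $\ell^{[2]}$. So the hypotheses of Theorem \ref{Projective} are satisfied.

\end{document}
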